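\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\t}{\mathfrak t}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\B}{\mathcal B}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Cartan spaces in arbitrary characteristic]{Cartan spaces of affine homogeneous spaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14L30, 20G15}
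\begin{document}

\begin{abstract}
Let $H$ be a reductive subgroup of a connected reductive group $G$. The Cartan space of $G/H$ is the span of the weights of the rational functions on $G/H$ that are semiinvariant under a Borel subgroup. Losev computed it in characteristic zero by classifying the essential subgroups. We compute it in every characteristic. Up to isogeny, exactly one indecomposable essential pair has to be added to Losev's list, namely $G_2\times\SL_2\subset\Sp_8$ in characteristic $2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic $p\geqslant0$.

Fix a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $W$ be the Weyl group and $\t$ the space of rational cocharacters of $T$. A $W$-invariant positive definite form identifies $\t$ with the space of rational characters. For a closed subgroup $H\subset G$, the {\it Cartan space} $\a(G,H)\subset\t$ is the span of the weights of $B$-semiinvariant rational functions on $G/H$.

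For $p=0$ and reductive $H$ these spaces were found by Losev \cite{L1}. His proof uses cotangent bundles, Dynkin indices and the tables of generic stabilizers of complex representations. Our purpose is to solve the same problem for all $p$, with no assumption of separability or complete reducibility.

Taking norms shows that a finite surjective $G$-morphism does not change the Cartan space. So, to treat all affine homogeneous spaces, including those with disconnected or non-reduced stabilizer, it is enough to treat {\it pairs} $(G,H)$. By this we always mean that $H$ is a closed connected reductive subgroup of $G$. The following definitions are adapted from \cite{L1} and \cite{KR2}.

\begin{defi}
The subgroup $H$, or the pair $(G,H)$, is {\it essential} if $\a(G,N)\neq\a(G,H)$ for every proper connected normal subgroup $N$ of $H$.
\end{defi}

\begin{defi}
Two pairs are {\it isogenous} if they are joined by a chain of isogenies of the ambient groups, taken in either direction and mapping subgroup onto subgroup. Non-central isogenies are allowed. A pair is {\it indecomposable} if it is not isogenous to a product $(G_1\times G_2,H_1\times H_2)$ with $G_1,G_2\neq1$. The pairs $(G,1)$ and $(G,G)$ are called {\it trivial}.
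\end{defi}

Trivial pairs are essential, and their Cartan spaces are $\t$ and $0$. The Cartan space of a product is the direct sum of those of the factors. Our main result is the following.

\begin{Thm}\label{main}
Let $(G,H)$ be a pair over $\Bbbk$.
\begin{itemize}
\item[(a)] Exactly one connected normal subgroup $H^{\ess}\subset H$ is essential and satisfies $\a(G,H^{\ess})=\a(G,H)$. It contains every essential subgroup of $G$ lying in $H$. Its formation commutes with direct products and isogenies.
\item[(b)] A nontrivial indecomposable pair with $H$ semisimple is essential if and only if it is isogenous to a pair from Table \ref{T1}. The table gives the Cartan spaces. Rows 1--27 occur for all $p$, and row 28 occurs only for $p=2$.
\item[(c)] A nontrivial indecomposable pair with $H$ not semisimple is essential if and only if it is isogenous to a pair of the form
$$G=Z_0\times G_1\times\dots\times G_m,\qquad H=Z\cdot(H_1\times\dots\times H_m).$$
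Here $Z_0$ is a torus, the triples $(G_i,H_i,\zeta_i)$ are taken from Table \ref{T2}, $Z_i\subset G_i$ is the torus with cocharacter space $\mathbb Q\zeta_i$, and $Z$ is a subtorus of $\widetilde Z=Z_0\times\dots\times Z_m$. If $\z\subset\widetilde\z$ are the cocharacter spaces of $Z\subset\widetilde Z$, then
\begin{equation}\label{central}
\a(G,H)=(\widetilde\z\cap\z^\perp)\oplus\bigoplus_{i=1}^m\a(G_i,Z_iH_i).
\end{equation}
\item[(d)] If $\varphi:G\to G'$ is an isogeny respecting the chosen Borel subgroups and tori, then $\a(G,H)=\varphi^*\a(G',\varphi(H))$.
\end{itemize}
\end{Thm}

{\small
\begin{longtable}{|c|c|c|c|}
\caption{Indecomposable essential pairs with $H$ semisimple}\label{T1}\\\hline
N&$G$&$H$&generators of $\a(G,H)$\\\hline\endfirsthead
\hline N&$G$&$H$&generators of $\a(G,H)$\\\hline\endhead
1&$\SL_n$&$\SL_k$, $\frac{n+2}2\leqslant k<n$&$\pi_i,\pi_{n-i}$ $(i\leqslant n-k)$\\\hline
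2&$\SL_n$&$\SL_k\times\SL_{n-k}$, $\frac n2\leqslant k\leqslant n-2$&$\pi_k,\pi_{n-k},\pi_i+\pi_{n-i}$ $(i<n-k)$\\\hline
3&$\SL_{2n}$, $n\geqslant2$&$\Sp_{2n}$&$\pi_{2i}$ $(i<n)$\\\hline
4&$\Sp_{2n}$&$\Sp_{2k}$, $\frac{n+1}2\leqslant k<n$&$\pi_i$ $(i\leqslant2n-2k)$\\\hline
5&$\Sp_{2n}$&$\Sp_{2k}\times\Sp_{2n-2k}$, $\frac n2\leqslant k<n$&$\pi_{2i}$ $(i\leqslant n-k)$\\\hline
6&$\Sp_{2n}$, $n\geqslant4$&$\Sp_{2n-4}\times\SL_2\times\SL_2$&$\pi_2,\pi_4,\pi_1+\pi_3$\\\hline
7&$\Sp_6$&$\SL_2\times\SL_2\times\SL_2$&$\pi_2,\pi_1+\pi_3$\\\hline
8&$\SO_n$, $n\geqslant7$&$\SO_k$, $\frac{n+2}2\leqslant k<n$&$\eps_i$ $(i\leqslant n-k)$\\\hline
9&$\SO_{4n}$, $n\geqslant2$&$\SL_{2n}$&$\pi_{2i}$ $(i\leqslant n)$\\\hline
10&$\SO_{4n+2}$, $n\geqslant2$&$\SL_{2n+1}$&$\pi_{2n+1},\pi_{2i}$ $(i\leqslant n)$\\\hline
11&$\SO_9$&$\Spin_7$&$\pi_1,\pi_4$\\\hline
12&$\SO_{10}$&$\Spin_7$&$\pi_1,\pi_2,\pi_4,\pi_5$\\\hline
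13&$\SO_7$&$G_2$&$\pi_3$\\\hline
14&$\SO_8$&$G_2$&$\pi_1,\pi_3,\pi_4$\\\hline
15&$G_2$&$A_2$&$\pi_1$\\\hline
16&$F_4$&$B_4$&$\pi_1$\\\hline
17&$F_4$&$D_4$&$\pi_1,\pi_2$\\\hline
18&$E_6$&$F_4$&$\pi_1,\pi_5$\\\hline
19&$E_6$&$D_5$&$\pi_1,\pi_5,\pi_6$\\\hline
20&$E_6$&$B_4$&$\pi_1,\pi_2,\pi_4,\pi_5,\pi_6$\\\hline
21&$E_6$&$A_5$&$\pi_1+\pi_5,\pi_2+\pi_4,\pi_3,\pi_6$\\\hline
22&$E_7$&$E_6$&$\pi_1,\pi_2,\pi_6$\\\hline
23&$E_7$&$D_6$&$\pi_2,\pi_4,\pi_5,\pi_6$\\\hline
24&$E_8$&$E_7$&$\pi_1,\pi_2,\pi_3,\pi_7$\\\hline
25&$H\times H$&$H$ simple, diagonal&all $\pi_i^*+\pi_i'$\\\hline
26&$\Sp_{2n}\times\Sp_{2m}$, $m,n>1$&$\Sp_{2n-2}\times\SL_2\times\Sp_{2m-2}$&$\pi_2,\pi_2',\pi_1+\pi_1'$\\\hline
27&$\Sp_{2n}\times\SL_2$, $n>1$&$\Sp_{2n-2}\times\SL_2$&$\pi_2,\pi_1+\pi_1'$\\\hline
28&$\Sp_8$, $p=2$&$G_2\times\SL_2$&$\pi_2,\pi_3,\pi_1+\pi_4$\\\hline
\end{longtable}

\begin{longtable}{|c|c|c|c|c|}
\caption{Building blocks of the essential pairs with $H$ not semisimple}\label{T2}\\\hline
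N&$G_i$&$H_i$&$\zeta_i$&$\a(G_i,Z_iH_i)$\\\hline
I&$\SL_n$&$\SL_k$, $\frac n2<k<n$&$\pi_{n-k}$&all $\sum_{j\leqslant n-k}(x_j\pi_j+y_j\pi_{n-j})$\\
&&&&with $\sum j(x_j-y_j)=0$\\\hline
II&$\SL_n$&$\SL_k\times\SL_{n-k}$, $\frac n2<k\leqslant n-2$&$\pi_{n-k}$&$\langle\pi_j+\pi_{n-j}:j\leqslant n-k\rangle$\\\hline
III&$\SL_{2n+1}$&$\Sp_{2n}$, $n\geqslant2$&$\pi_1$&all $\sum x_j\pi_j$ with\\
&&&&$\sum_{j=0}^{n-1}(n-j)x_{2j+1}=\sum_{j=1}^njx_{2j}$\\\hline
IV&$\SO_{4n+2}$&$\SL_{2n+1}$, $n\geqslant2$&$\pi_{2n+1}$&$\langle\pi_{2n}+\pi_{2n+1},\pi_{2j}:j<n\rangle$\\\hline
V&$E_6$&$D_5$&$\pi_1$&$\langle\pi_1+\pi_5,\pi_6\rangle$\\\hline
\end{longtable}}

The embeddings and the notation for weights are described in Section \ref{notation}.

\begin{Rem}\label{losev}
For $p=0$ the classification and the Cartan spaces in the two tables are \cite[Theorem 1.3]{L1}. We use this result and refer to it as {\it Losev's theorem}. We have kept his row numbers and adjusted two entries. Row 26 includes $m=n$, as in \cite[Lemma 4.12]{L1}. Row 8 is written in terms of the $\eps_i$, which matters only for $k=(n+2)/2$. Indeed, the space has dimension $n-k$, and for $i\leqslant n-k$ the group $\SO_k$ fixes a nonzero vector in the irreducible module $\bigwedge^i\mathbb C^n$ of highest weight $\eps_1+\dots+\eps_i$.
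\end{Rem}

\begin{Rem}
In characteristic zero Losev went on to treat arbitrary homogeneous spaces, their Weyl groups and their weight lattices \cite{L2,L3}. In positive characteristic the closest work is the classification of the spherical reductive subgroups by Knop and R\"ohrle \cite{KR1,KR2}. They discovered pair 28 as a spherical pair and computed its weight lattice. That reduction modulo $p$ of a $\mathbb Z$-form preserves the Cartan space is also known, see \cite[Lemma 3.7]{Kn2} and \cite[\S3]{KR1}. So the main content of Theorem \ref{main} is that the list is complete. As in \cite{KR2}, we descend from larger subgroups to smaller ones and compare with characteristic zero whenever possible.
\end{Rem}

Section \ref{basic} contains the general properties of essential subgroups. In Section \ref{types} we show that $\a(G,H)$ depends only on the two Weyl groups and the inclusion of maximal tori, so that no $\mathbb Z$-form is needed for the comparison. This follows from a finite recursion, Theorem \ref{recursion}, which computes $\a(G,H)$ for every closed connected subgroup $H$, reductive or not. Section \ref{indices} provides a substitute for the Dynkin index. The classification is carried out in Section \ref{classification}, and Section \ref{computation} completes the proof.

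\section{Basic properties of essential subgroups}\label{basic}

Let $\B=G/B$. For a pair $(G,H)$ put $\s(G,H)=\a(G,H)^\perp\subset\t$. If $H_1\subset H$, then $\s(G,H_1)\subset\s(G,H)$. We need the following consequence of Knop's local structure theorem \cite{Kn1}.

\begin{Prop}[{\cite[Theorem 4.1]{KR1}}]\label{knop}
Let $P\supset B$ be the parabolic subgroup whose Levi subgroup has the simple roots orthogonal to $\a(G,H)$. Let $P_0\subset P$ be the common kernel of the weights of $B$-semiinvariant rational functions on $G/H$. For general $x\in G/H$ we have $P_xR_u(P)=P_0$, and $P_x\cap R_u(P)$ is finite.
\end{Prop}

Thus $B_x^\circ$ is a Borel subgroup of the reductive group $P_x^\circ$, and its maximal tori are $B$-conjugate to the subtorus of $T$ with cocharacter space $\s(G,H)$. Equivalently, for general $b\in\B$ the connected stabilizer $H_b^\circ$ is generated by its tori and has rank $\dim\s(G,H)$.

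\begin{Prop}\label{esspart}
Let $N$ be a connected normal subgroup of $H$. For all $b$ in a dense open subset of $\B$, the inclusion $H_b^\circ\subset N$ is equivalent to $\a(G,N)=\a(G,H)$. There is a smallest $N$ with these properties, and it is essential. We denote it by $H^{\ess}$.
\end{Prop}
\begin{proof}
The two Cartan spaces agree if and only if $N_b^\circ$ and $H_b^\circ$ have the same rank. The first group is normal in the second, which is generated by tori. So the ranks agree if and only if the groups do. The subgroups $N$ that contain $H_b^\circ$ for general $b$ are closed under $(N_1,N_2)\mapsto(N_1\cap N_2)^\circ$, so there is a smallest one. It is essential because its connected normal subgroups are normal in $H$.
\end{proof}

\begin{Cor}\label{mono}
\begin{enumerate}
\item If $H_1\subset H$, then $H_1^{\ess}\subset H^{\ess}$.
\item If $H$ is essential in $G$, it is essential in each connected reductive $G_1$ with $H\subset G_1\subset G$.
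\item If $H$ is essential in $G$ and $\varphi:G\to G_1$ is surjective, then $\varphi(H)$ is essential in $G_1$.
\end{enumerate}
\end{Cor}
\begin{proof}
For (1), the normal subgroup $(H_1\cap H^{\ess})^\circ$ of $H_1$ contains $(H_1)_b^\circ$ for general $b$. For (3), use the equivariant surjection of flag varieties: it gives $\varphi(H_b^\circ)\subset\varphi(H)^{\ess}$ for general $b$.

For (2), let $N$ be the essential part of $H$ in $G_1$, and take a general $b\in\B$. The solvable group $(G_1)_b^\circ$ fixes a point $b_1$ of the flag variety of $G_1$. For general $g\in G_1$ both $gb$ and $gb_1$ are general. So $H_{gb}^\circ\subset H_{gb_1}^\circ\subset N$, and $N=H$.
\end{proof}

Part (a) of Theorem \ref{main} follows from Proposition \ref{esspart} and Corollary \ref{mono}(1).

We always conjugate $H$ so that $T_H=(T\cap H)^\circ$ is a maximal torus of $H$. Let $\t_H\subset\t$ be its cocharacter space. For $\lambda\in\t$, let $d_G(\lambda)$ be the number of roots of $G$ that are positive on $\lambda$. Define $d_H$ on $\t_H$ in the same way. The next lemma is the usual count of fixed points, compare \cite{BGS}.

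\begin{Lem}\label{count}
Let $N$ be a connected normal subgroup of $H$. There is $w\in W$ such that $\s'=w\s(G,H)$ lies in $\t_H$, $\s'\cap\t_N=w\s(G,N)$, and
\begin{equation}\label{ineq}
d_G(\lambda)\leqslant2d_H(\lambda)
\end{equation}
for all $\lambda\in\s'$. In particular, if $H^{\ess}\neq1$, then \eqref{ineq} holds for some nonzero $\lambda\in\t_H$.
\end{Lem}
\begin{proof}
Take a general $b$ and a maximal torus $S$ of $H_b^\circ$. Moving $b$ by $H$, assume $S\subset T_H$. Then $(S\cap N)^\circ$ is a maximal torus of $N_b^\circ$. Choose an element of $G$ that moves $b$ to the base point and $S$ into $T$. It maps the cocharacter spaces of these two tori to $\s(G,H)$ and $\s(G,N)$, and on $S$ it acts as some $w^{-1}\in W$.

In particular, there are finitely many possibilities for $S$. Since $b$ is general, $H\cdot\B^S$ is dense in $\B$. Hence so is $H\cdot\B^\lambda$ for $\lambda\in\s'$. The set $\B^\lambda$ has codimension $d_G(\lambda)$ and is stable under $Z_H(\lambda)$, which has codimension $2d_H(\lambda)$ in $H$. This gives \eqref{ineq}.
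\end{proof}

\section{Weight cones and types of pairs}\label{types}

Until Definition \ref{type}, $H$ is any closed connected subgroup of $G$. By \cite{BT} there is a parabolic subgroup $Q\supset H$ with $R_u(H)\subset R_u(Q)$. For reductive $H$ we take $Q=G$. After conjugation, $Q$ contains the Borel subgroup opposite to $B$, and $T_H$ is a maximal torus of $H$. Let $L\supset T$ be the Levi subgroup of $Q$.

The variety $Y=Q/H$ is affine. Indeed, it is a homogeneous bundle over the affine variety $Q/HR_u(Q)$, and the fibre is an orbit of a unipotent group.

Let $\Gamma(Q,H)$ be the set of $\chi\in\t$ such that a positive multiple of some $W_L$-conjugate of $\chi$ is the weight of a $(B\cap L)$-semiinvariant regular function on $Y$. For $\nu\in\t_H$, write $G^\nu,Q^\nu,L^\nu,H^\nu$ for the centralizers of $\nu$. They satisfy the same assumptions as $G,Q,L,H$. Let $n(\nu)$ be the number of weights of $T_H$ in $\operatorname{Lie}Q/\operatorname{Lie}H$, with multiplicities, that are negative on $\nu$. Put $\mathfrak c=\t_H\cap\t^W$.

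\begin{Thm}\label{recursion}
\begin{enumerate}
\item The space $\a(G,H)$ is spanned by the $L$-dominant elements of $\Gamma(Q,H)$.
\item An element $\chi\in\t$ lies outside $\Gamma(Q,H)$ if and only if either $\chi\notin\mathfrak c^\perp$, or there are $\nu\in\t_H\setminus\mathfrak c$ and $\mu\in W_L\chi$ such that $\mu-\nu\in\Gamma(Q^\nu,H^\nu)$ and
\begin{equation}\label{open}
n(\nu)+\#\{\alpha\in\Delta(L):(\alpha,\mu)>0,\ (\alpha,\nu)>0\}=d_L(\nu).
\end{equation}
\end{enumerate}
\end{Thm}

Only finitely many centralizers occur in (2), and each $G^\nu$ is smaller than $G$. Condition \eqref{open} depends only on the signs of finitely many linear forms. So $\Gamma(Q,H)$ and $\a(G,H)$ can be found in finitely many steps by eliminating variables from linear inequalities.

Assertion (1) follows Panyushev's reduction \cite{Pa}. For (2) we use the instability stratification of Hesselink, Kirwan and Ness \cite{He,Ki,Ne}. For complex flag varieties it was worked out by Sepp\"anen and Tsanov \cite{ST}. We include the standard argument, since here $p$ is arbitrary and $Y$ is not projective.

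\begin{proof}
(1) Let $U'$ be the unipotent radical of the parabolic subgroup opposite to $Q$. The map $U'\times Y\to G/H$ is an open embedding. So $B$-semiinvariant rational functions on $G/H$ correspond to $(B\cap L)$-semiinvariant rational functions on $Y$. As $Y$ is affine, each of the latter is a ratio of regular semiinvariants.

(2) Choose $m>0$ with $m\chi$ integral, and let $V$ be the Weyl module of $L$ with extremal weight $m\chi$. We divide all weights of $V$ by $m$. Let $\mathcal F\subset\mathbb P(V)$ be the orbit of the highest weight line, and put $X=Y\times\mathcal F$. By Frobenius reciprocity, $\chi\in\Gamma(Q,H)$ if and only if $X$ has an $L$-semistable point.

Embed $Y$ as a closed subvariety of an $L$-module. For $x=(y,[v])\in X$, let $\Pi(x)$ be the sum of the convex hull of the weights of $v$ and the cone generated by the weights of $y$. For $\lambda\in\t$ put $e(x,\lambda)=\inf_{\xi\in\Pi(x)}(\xi,\lambda)$. This function extends equivariantly to all rational cocharacters $\lambda$ of $L$. It does not change when $\lambda$ is conjugated by its parabolic subgroup $P(\lambda)\subset L$.

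By Kempf's theorem \cite{Ke}, $x$ is unstable if and only if $e(x,\lambda)>0$ for some $\lambda$. In that case $e(x,\lambda)/|\lambda|$ attains a maximum, and all maximizers have the same $P(\lambda)$. Call a maximizer $\nu$ {\it optimal} if it is scaled so that $e(x,\nu)=|\nu|^2$. An optimal $\nu\in\t$ is the point of $\Pi(x)$ nearest to $0$. Hence only finitely many $\nu\in\t$ are optimal for some point.

We claim that a nonzero $\nu\in\t$ is optimal for $x$ if and only if $x_0=\lim_{t\to0}\nu(t)x$ exists and
\begin{equation}\label{ness}
\nu\in\Pi(zx_0)\quad\text{for all }z\in L^\nu.
\end{equation}
If $\nu$ is optimal for $x$, it is optimal for $zx$. So it lies on the face of $\Pi(zx)$ where $(\cdot,\nu)$ is minimal, and this face is $\Pi(zx_0)$. Conversely, \eqref{ness} gives $e(x,\nu)=|\nu|^2$ and $\nu\in\Pi(gx)$ for all $g\in P(\nu)$. For any $\lambda$, the group $P(\lambda)\cap P(\nu)$ contains a maximal torus. Hence $e(x,\lambda)=e(gx,\lambda')$ for some $g\in P(\nu)$ and some conjugate $\lambda'\in\t$ of $\lambda$. This is at most $|\nu||\lambda|$, which proves the claim.

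The components of $Y^\nu$ are $Q^\nu$-orbits. Every cocharacter of $H$ is $H$-conjugate into $T_H$, and $Q$-conjugate cocharacters of $T$ are $W_L$-conjugate. So, after translating $\nu$ and a component $C$ of $X^\nu$ by $N_L(T)$, we have
$$\nu\in\t_H,\qquad C=Q^\nu/H^\nu\times L^\nu[v_\mu],$$
where $v_\mu$ is an extremal vector of weight $\mu\in W_L\chi$. By the numerical criterion, \eqref{ness} says that $x_0\in C$ is $L^\nu$-semistable for the linearization given by $\mu-\nu$. This defines an open subset of $C$, which is nonempty if and only if $\mu-\nu\in\Gamma(Q^\nu,H^\nu)$.

Suppose that this subset is nonempty, and let $A$ be the set of points whose limit lies in it. By \cite{BB}, $A$ is irreducible, and its codimension is the number of negative weights of $\nu$ in the tangent space at a point of $C$. This number is the left side of \eqref{open}. The map $L\times^{P(\nu)}A\to X$ is injective by the uniqueness of Kempf's parabolic subgroup. So $LA$ is dense if and only if \eqref{open} holds.

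The unstable locus is closed and is the union of the finitely many sets $LA$. It equals $X$ if and only if one of them is dense. Finally, $\mathfrak c$ acts trivially on $Y$, so $\Gamma(Q,H)\subset\mathfrak c^\perp$. For $\chi\in\mathfrak c^\perp$ a nonzero $\nu\in\mathfrak c$ cannot occur, since then $\mu-\nu\notin\mathfrak c^\perp$.
\end{proof}

From now on $H$ is reductive.

\begin{defi}\label{type}
The {\it type} of a pair is the quadruple $(\t,W,\t_H,W_H)$, up to $\mathbb Q$-linear isomorphism. Here $W$ and $W_H$ are regarded as linear groups on $\t$ and $\t_H$. A type is {\it complex} if it is the type of a pair over $\mathbb C$.
\end{defi}

The type records the roots of $G$ and $H$ only up to positive multiples. It is preserved by all isogenies. It is also preserved when a subgroup $H$ of a parabolic subgroup is replaced by its projection to a Levi subgroup containing $T_H$.

\begin{Cor}\label{transfer}
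An isomorphism between the types of two pairs, possibly over fields of different characteristics, identifies their essential parts. If it preserves the dominant chambers, it also identifies their Cartan spaces.
\end{Cor}
\begin{proof}
Choose the forms so that the isomorphism is an isometry. For $Q=G$ we have $n(\nu)=d_G(\nu)-d_H(\nu)$. So \eqref{open}, and the type of $(G^\nu,H^\nu)$, depend only on the type of $(G,H)$. By induction on $\dim G$, so does $\Gamma(G,H)$. This proves the second assertion. The first follows, because connected normal subgroups of $H$ correspond to $W_H$-stable subspaces of $\t_H$, and the chambers can be matched by conjugating $H$.
\end{proof}

This proves part (d) of Theorem \ref{main}. Together with Losev's theorem, it shows for every $p$ that rows 1--27 and the indecomposable pairs in (c) are essential. It also shows that the Cartan spaces in rows 1--27 and I--V are as stated.

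\section{Indices of roots and maximal subgroups}\label{indices}

A root of $G$ {\it lies over} $\beta\in\Delta(H)$ if its restriction to $\t_H$ is a positive multiple of $\beta$. The {\it index} $i(\beta)\geqslant1$ is the number of such roots. It depends only on the type.

Let $G_\beta$ be the centralizer in $G$ of the torus $(\ker\beta)^\circ\subset T_H$, and let $H_\beta\subset H$ be generated by the root subgroups for $\pm\beta$. Then $i(\beta)=d_{G_\beta}(\beta^\vee)$. Call a simple factor of $G_\beta$ {\it active} if $\beta^\vee$ does not centralize it. The group $H_\beta$ lies in the product of the active factors.

If $i(\beta)=1$, there is one active factor, of type $A_1$. So $H_\beta=\langle U_\alpha,U_{-\alpha}\rangle$ for a root $\alpha$ of $G$, and $\beta^\vee$ is proportional to $\alpha^\vee$. If $i(\beta)=2$, there are two active factors, both of type $A_1$. The only other possibility would be a factor $A_2$ in which $\beta^\vee$ is singular, but $\beta^\vee$ is conjugate to $-\beta^\vee$ in $G_\beta$.

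\begin{Prop}\label{indexone}
If $G$ is simple and $H^{\ess}\neq1$, then $H$ has a root of index $1$.
\end{Prop}
\begin{proof}
Suppose not, and take $\lambda\neq0$ satisfying \eqref{ineq}. Then
$$2d_H(\lambda)\geqslant d_G(\lambda)\geqslant\sum_{\beta(\lambda)>0}i(\beta)\geqslant2d_H(\lambda).$$
So every root of $G$ not vanishing on $\lambda$ lies over a root of index $2$. The same is true for the $W_H$-conjugates of $\lambda$. Since $d_H(\lambda)>0$, their span contains $\t_F$ for a simple factor $F$ of $H$. Hence all roots of $F$ have index $2$, and each root of $G$ that is nonzero on $\t_F$ lies over a root of $F$. Since $G$ is simple, these roots of $G$ span $\t$. Therefore $H=F$.

By the description of the active factors, the same roots are orthogonal to every root vanishing on $\t_H$. So no root vanishes on $\t_H$. Thus $Z_G(T_H)=T$ and $\#\Delta(G)=2\#\Delta(H)$.

Order both root systems by a general element of $\t_H$, and let $r$ be the rank of $H$. The two roots over a simple root $\beta$ are orthogonal. They are simple, since in a decomposition into two positive roots both summands would lie over $\beta$. A representative of $s_\beta$ in $H_\beta$ acts on $\t$ as the product of the two corresponding reflections. Every root of $G$ is $W_H$-conjugate to one of these $2r$ simple roots. So $G$ has rank $2r$.

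It follows that $G$ and $H$ have the same Coxeter number. The list of Coxeter numbers leaves only $(G,H)=(D_4,G_2)$ and $(D_{16},E_8)$. The first is impossible because the central simple root of $D_4$ is orthogonal to no simple root. The second is impossible because $E_8$ has no nontrivial module of dimension $32$.
\end{proof}

We call $p$ {\it special} for a simple group if its Dynkin diagram has an edge of multiplicity $p$. In that case there is a {\it special isogeny}, which interchanges long and short roots.

We now recall the maximal closed connected subgroups $M$ of a simple group $G$ that are reductive and not of maximal rank. If $G$ is classical, we may take it to be $\SL(V)$, $\Sp(V)$, or $\SO(V)$ with $\dim V\geqslant7$ and nondegenerate bilinear form. Then $M$ is the connected stabilizer of a nondegenerate subspace or a nonsingular line, or a tensor product of two classical groups, or a simple group irreducible on $V$ \cite[Theorem 3]{Se}. If $G$ is exceptional, then by \cite[Corollary 2]{LS}, completed by \cite{CST}, $M$ occurs in the following table. Its last column gives the two smallest values of $d_G(\lambda)$ for $\lambda\neq0$, that is, the two smallest dimensions of flag varieties.

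\begin{center}
\begin{tabular}{|c|l|c|}\hline
$G$&$M$&$d_G$\\\hline
$G_2$&$A_1$&$5,6$\\\hline
$F_4$&$A_1,\ G_2,\ A_1G_2$&$15,20$\\\hline
$E_6$&$A_2,\ G_2,\ C_4\ (p\neq2),\ F_4,\ A_2G_2$&$16,21$\\\hline
$E_7$&$A_1,\ A_2,\ A_1A_1,\ A_1G_2,\ A_1F_4,\ G_2C_3$&$27,33$\\\hline
$E_8$&$A_1,\ B_2,\ A_1A_2,\ F_4,\ G_2F_4$&$57,78$\\\hline
\end{tabular}
\end{center}

Here $F_4,C_4\subset E_6$ are fixed groups of involutive graph automorphisms and share a maximal torus. In $A_1F_4\subset E_7$, the factor $F_4$ lies in a Levi subgroup of type $E_6$, whose connected centre is a maximal torus of $A_1$. These three pairs therefore have complex type.

\begin{Prop}\label{maximal}
Let $G$ be simple, and let $M$ be a maximal closed connected subgroup that is reductive. If $M^{\ess}\neq1$, then $(G,M)$ has complex type.
\end{Prop}
\begin{proof}
{\it Step 1: $M\supset T$.} If $\Delta(M)$ is additively closed in $\Delta(G)$, the claim is clear. Otherwise maximality gives $\mathbb Z\Delta(M)=\mathbb Z\Delta(G)$. The shortest nonzero vectors of a root lattice are roots, so $\Delta(M)$ contains all short roots of $G$. The short root subgroups generate $G$ unless $p$ is special. So $p$ is special, and we apply the special isogeny. The root system of the image of $M$ is closed, for otherwise $\Delta(M)$ would contain all long roots as well.

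From now on $M$ is not of maximal rank.

{\it Step 2: $G$ is exceptional.} Take $\lambda\neq0$ with $d_G(\lambda)\leqslant2d_M(\lambda)\leqslant\#\Delta(M)$. Apart from the three pairs just described, the table leaves $A_2G_2\subset E_6$, $G_2C_3\subset E_7$ and $G_2F_4\subset E_8$, with $d_G(\lambda)=16,27,57$. Then $\lambda$ takes exactly $1,1,2$ distinct positive values on $\Delta(G)$, respectively. In each case the inequality allows at most one positive root of $M$ to vanish on $\lambda$. So $\lambda$ is nonzero on both factors and regular on one of them. It then takes at least $2,2,5$ positive values on $\Delta(M)$. This is impossible, since the roots of $M$ are restrictions of roots of $G$.

{\it Step 3: $G$ is classical.} Subspace stabilizers and tensor products have complex type. So let $M$ be simple. By Proposition \ref{indexone} it has a root $\beta$ of index $1$. If all its roots had index $1$, then $T$ would normalize $M$ and so lie in $M$. Hence $M$ has two root lengths. As $\beta^\vee$ is proportional to a coroot of $G$, at most two weights of $V$, counted with multiplicity, are positive on $\beta^\vee$. If there are two, they take the same value on $\beta^\vee$, and $G\neq\SL(V)$.

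We list the nonzero $W_M$-orbits with at most two elements positive on $\beta^\vee$. Let $W_M$ be of type $B_r$, and consider a vector with $s$ nonzero coordinates. If $\beta=\eps_1$, its orbit has at least $2^{s-1}\binom{r-1}{s-1}$ positive elements. If $\beta=\eps_1-\eps_2$ and $r\geqslant3$, it has at least $4$ when $s=2$, and at least $2^{s-2}\binom{r-2}{s-2}$ when $s\geqslant3$. For $r=2$ we may use the symmetry of the Coxeter graph. Up to this symmetry, only the orbits $\{\pm c\eps_i\}$ and, for $r=3$, $\{c(\pm1,\pm1,\pm1)\}$ remain. There is no such orbit for $F_4$, as one sees by restricting to $W(B_4)$. For $G_2$ the orbit must have six elements. In the last case and for the orbit $\{c(\pm1,\pm1,\pm1)\}$, two elements are positive.

Thus, up to a scalar and a symmetry of the Coxeter graph, the nonzero weights of $V$ are those of one of four modules: the natural module of $\Sp_{2r}$, two copies of it, the spin module of $\Spin_7$, or the $7$-dimensional module of $G_2$. If $G=\SL(V)$, only the first occurs, and the type is that of $\Sp_{2r}\subset\SL(V)$. Otherwise let $\SO_m$ be the complex orthogonal group with the same Weyl group as $G$. The type is that of $\SO_{2r+1}$, of $\Sp_{2r}\subset\SL_{2r}$, of $\Spin_7$ or of $G_2$ in $\SO_m$. In the first of these cases $2r<m$, because $\dim M<\dim G$.
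\end{proof}

\section{Classification of essential subgroups}\label{classification}

Call a pair {\it listed} if it is isogenous to a product of trivial pairs and pairs from parts (b) and (c) of Theorem \ref{main}. Call a type {\it admissible} if it is complex or, when $p=2$, a direct sum of a complex type and copies of the type of row 28. We begin with two lemmas on characteristic $2$.

\begin{Lem}\label{new}
Pair 28 is essential and has the stated Cartan space. No proper nontrivial connected reductive subgroup of $G_2\times\SL_2$ is essential in $\Sp_8$.
\end{Lem}
\begin{proof}
By \cite[Proposition 4.5]{KR1} the weight lattice is generated by $\pi_2,\pi_3,\pi_1+\pi_4$. So the space $\s$ of this pair is spanned by $(1,-1,0,-1)$, on which $d_G=12$. Suppose that $H\subsetneq G_2\times\SL_2$ and $H^{\ess}\neq1$. By Lemma \ref{count}, $H$ has at least six positive roots, so it contains $G_2$. Its type is then that of $G_2$ or $G_2\times\SO_2$ in $\SO_9$. By Losev's theorem both have trivial essential part, a contradiction. Since $\s\neq0$, pair 28 itself is essential.
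\end{proof}

The proper connected normal subgroups in row 28 have complex type. So admissibility passes from $H$ to its connected normal subgroups.

\begin{Lem}\label{products}
Let $p=2$. Let either $A=\SO_{2r}\subset\Sp_{2r}$ with $r\geqslant2$, $l\geqslant1$, or $A=G_2\subset\Sp_6$ with $r=3$, $l\geqslant2$. Then the essential part of $H=A\times\Sp_{2l}$ in $G=\Sp_{2r+2l}$ lies in $A$ or in $\Sp_{2l}$.
\end{Lem}
\begin{proof}
In the first case the type is that of $\SO_{2r}\times\SO_{2l+1}\subset\SO_{2r+2l+1}$. By Losev's theorem every nontrivial essential subgroup of the latter complex group is simple.

Let $A=G_2$ and $N=\Sp_{2l}$, and suppose that $H^{\ess}\not\subset N$. Write $\lambda\in\t_H$ as $(x;y)$, where $x\in\mathbb Q^3$, $x_1+x_2+x_3=0$ and $y\in\mathbb Q^l$. Let $u$ and $v$ be the numbers of nonzero coordinates of $x$ and $y$. Let $u_c$ and $v_c$ be the numbers of their coordinates of absolute value $c$. For a vector with $n_c$ coordinates of absolute value $c$, the function $d_{\Sp_{2n}}$ equals $n^2-n_0^2-\sum_{c>0}\binom{n_c}2$. Also $d_{G_2}(x)=d_{\Sp_6}(x)-u$. Hence
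\begin{equation}\label{surplus}
2d_H(\lambda)-d_G(\lambda)=(l-3)^2-(l-3+u-v)^2+\frac{u+v}2-2u-\frac12\sum_{c>0}(u_c-v_c)^2.
\end{equation}
Let $\s'=w\s(G,H)$ be as in Lemma \ref{count}. It contains an element with $x\neq0$, and then $u\in\{2,3\}$. If $l=2$, the right side of \eqref{surplus} is at most $2-3u/2<0$, contrary to \eqref{ineq}.

Let $l\geqslant3$. By Losev's theorem and Corollary \ref{transfer},
$$\langle\eps_i:i>6\rangle=\s(G,N)\subsetneq\s(G,H)\subset\s(G,\Sp_6\times N)=\langle\pi_2,\pi_4,\pi_6\rangle^\perp.$$
So $\s(G,H)$ contains a nonzero vector $(t_1,-t_1,t_2,-t_2,t_3,-t_3,0,\dots,0)$. Let $\lambda=(x;y)$ be its image under $w$. It is orthogonal to $\s'\cap\t_N$, which is spanned by $l-3$ coordinate vectors. Hence $x\neq0$ and $v\leqslant3$. As $u+v$ is even and $u\geqslant2$, we get $v\leqslant u$. Now \eqref{surplus} is at most $-u<0$, again a contradiction.
\end{proof}

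\begin{Prop}\label{rigid}
An essential pair of admissible type is listed.
\end{Prop}
\begin{proof}
A decomposition of the type into a direct sum gives a decomposition of the pair. By Corollary \ref{transfer} and Losev's theorem, we may assume that $(G,H)$ has the type of a pair $(G^0,H^0)$ from (b) or (c). In Steps 1--3 the group $G$ is simple, so the pairs from (c) are the pairs $(G_i,Z_iH_i)$.

{\it Step 1.} Up to $W$ and a scalar, the isomorphism of types is given by an isomorphism of the Coxeter graphs of $G$ and $G^0$. Suppose that it reverses an arrow of the Dynkin diagram and that $p$ is not special. Reversal interchanges row 4 with the case of row 8 in which $n,k$ are odd, so there we simply change the choice of $(G^0,H^0)$.

The other rows cannot be reversed. In rows 5--7, 8 ($k$ even) and 15--17, all roots have index $1$. So $H$ would be generated by the root subgroups of a subsystem that contains two short roots but not their sum, a long root. The commutator formula forbids this when $p$ is not special. Rows 13 and 11 would give, with $p\neq2$, a subgroup $G_2\subset\Sp_6$ or an irreducible subgroup of type $B_3$ or $C_3$ in $\Sp_8$. But for $p\neq2$ the group $G_2$ has no nontrivial $6$-dimensional module, and the irreducible $8$-dimensional modules in question are Frobenius twists of the spin module, which is orthogonal; see \cite{Lu}.

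So the isomorphism is induced by isogenies. We may assume that $G=G^0$ and that $H$ and $H^0$ have the same maximal torus and the same Weyl group.

{\it Step 2.} Exclude row 4, and row 8 with $k$ odd. Then $H^0$ either equals a reductive subgroup $\widehat H$ normalized by $T$, or is obtained from one by folding its Dynkin diagram. The foldings are $A_{2n-1}\supset C_n$ in rows 3 and III, $D_4\supset B_3$ in rows 11 and 12, $B_3\supset G_2$ and $D_4\supset G_2$ in rows 13 and 14, $E_6\supset F_4$ in row 18, $D_5\supset B_4$ in row 20, and $C_3\supset G_2$ in row 28.

No root outside $\widehat H$ lies over a root of $H$. This is clear in maximal rank. In the other cases a nonzero restriction of such a root is nonzero on $Z_i$ (Table \ref{T2}), or nonzero on two simple factors (rows 2 and 28), or a minuscule weight not proportional to a root (the remaining rows). Consequently, for a simple root $\beta$ of $H$, all active factors have type $A_1$, and their positive roots $\alpha_{\beta,j}$ are simple roots of $\widehat H$. In particular all the $\alpha_{\beta,j}$ together are linearly independent.

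The group $H_\beta$ is the image of a homomorphism from $\SL_2$ to the product of the active factors. We choose it compatible with the tori and the positive root subgroups. Each component is then a power of the Frobenius map followed by conjugation by an element of $T$. The ratios of the powers are determined by the line $\mathbb Q\beta^\vee$, so they are the same for $H$ and $H^0$. By linear independence, a single element of $T$ conjugates every $H_\beta$ to $H^0_\beta$. These groups and $T_H$ generate $H$, so $H$ is conjugate to $H^0$.

{\it Step 3.} In the two excluded cases, we may take $\t_H=\langle\eps_1,\dots,\eps_r\rangle$ with $r\geqslant2$. The roots $\pm\eps_i\pm\eps_j$, $i<j\leqslant r$, have index $1$. If $G$ is symplectic and $p\neq2$, their root subgroups generate $\Sp_{2r}$, and $H=\Sp_{2r}$ by dimension.

Otherwise we may assume that $G=\SO(V,q)$. Write $V=V_1\perp V_0$, where $V_0=V^{T_H}$. Then $H\supset\SO(V_1)$. For a weight vector $e\in V_1$ of weight $\eps_1$, the root subgroups over $\eps_1$ generate the group of transformations
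$$E_{e,v}:x\mapsto x+(x,e)v-(x,v)e-q(v)(x,e)e,\qquad v\in V_0.$$
This group is isomorphic to $V_0$, and $T_H$ acts on it by scalars. So the corresponding root subgroup of $H$ is given by a line $\Bbbk v\subset V_0$. The group $H$ is generated by $\SO(V_1)$ and the $E_{e,tv}$.

If $q(v)=0$, then $\{E_{v,w}:w\in V_1\}$ is a connected normal unipotent subgroup of $H$, which is impossible. So $q(v)\neq0$. If $v$ spans the radical of the bilinear form, then $p=2$, and the special isogeny turns $(G,H)$ into row 4. Otherwise $v$ lies in a nondegenerate plane $V_2\subset V_0$. Then $H\subset\SO(V_1\perp V_2)$ fixes a nonsingular vector of $V_2$ orthogonal to $v$. By dimension we obtain row 8.

{\it Step 4.} Let $G$ be non-simple. In row 25 both projections of $H$ are isogenies, so $(H\times H,H)$ is isogenous to $(G,H)$. In the other cases, Steps 1--3 bring the projections of $H$ to the simple factors of $G$ into standard form. For the pairs from (c) this finishes the proof. In rows 26 and 27 the diagonal $\SL_2$ may still be twisted by a power of the Frobenius map. The twist is removed by applying a power of the Frobenius map to one factor of $G$.
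\end{proof}

\begin{Prop}\label{complete}
Every essential pair is listed.
\end{Prop}
\begin{proof}
We use induction on $\dim G$ and then on $\dim G/H$. Let $(G,H)$ be essential and nontrivial. By Proposition \ref{rigid}, it is enough to show that its type is admissible.

{\it Step 1.} Suppose that $G$ is simple. A maximal closed connected subgroup containing $H$ is parabolic or reductive \cite{BT}. In the first case, replace $H$ by its projection to a Levi subgroup, which has the same type. In the second case, apply Proposition \ref{maximal}. Either way, $H$ lies in a proper subgroup $M$ of complex type, and $H\subset M^{\ess}$. If equality holds, we are done.

So, whether or not $G$ is simple, we can choose an essential subgroup $H'\supsetneq H$ of least dimension, and assume that $H'\neq G$ if $G$ is simple. By induction $(G,H')$ is listed. After isogenies it is a product of indecomposable pairs that are trivial or as in (b), (c). We call these its {\it components}.

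It is enough to find a connected reductive $H^*$ such that
\begin{equation}\label{goal}
H\subset H^*\subset G,\qquad\dim H^*<\dim H',\qquad(G,H^*)\text{ has admissible type}.
\end{equation}
Indeed, Corollary \ref{mono}(1) and the choice of $H'$ then give $H=(H^*)^{\ess}$. In particular, we may assume that $H$ lies in no proper connected normal subgroup of $H'$.

For a simple factor $F$ of $H'$, let $\rho_F:H'\to\bar F$ be the projection to its adjoint group. By Corollary \ref{mono}, $\rho_F(H)$ is a nontrivial essential subgroup of $\bar F$. Since $\dim\bar F<\dim G$, it is listed.

{\it Step 2.} Suppose that $\rho_F(H)\neq\bar F$ for some $F$. By Lemma \ref{new} and Corollary \ref{mono}(3), the component containing $F$ is not row 28. We choose a proper subgroup $A\subset\bar F$ containing $\rho_F(H)$ and put $H^*=\rho_F^{-1}(A)^\circ$. This changes only the component containing $F$.

If $p$ is not special for $F$, take $A=\rho_F(H)$. If $p$ is special, Table \ref{T1} shows that we can choose $(\bar F,A)$ isogenous to one of
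$$(\Sp_{2r},\Sp_{2j}\times\Sp_{2r-2j}),\quad(\SO_{2r+1},\SO_{2r}),\quad(\SO_7,G_2),\quad(F_4,B_4),\quad(G_2,A_2).$$
In all cases $(\bar F,A)$ has complex type. This gives \eqref{goal} if the component is trivial or is row 25. It also gives \eqref{goal} whenever the torus and Weyl group of $A$ come from a subgroup of the complex group with the same root system as $F$: insert that subgroup into the complex version of the component.

What remains are the cases in which $p$ is special and the arrow of $F$ points the wrong way. They are listed below, where $\widetilde A_2$ is generated by the short root subgroups.

\begin{center}
\begin{tabular}{|c|c|l|l|}\hline
$p$&$F$&$A$&component\\\hline
2&$C_r$, $r\geqslant2$&$\SO_{2r}$, or $G_2$ if $r=3$&3--6, 26, 27, or one with a block III\\\hline
2&$B_r$, $r\geqslant2$&$B_jB_{r-j}$&8, 11, 12, 16, 20\\\hline
2&$F_4$&$C_4$&18\\\hline
3&$G_2$&$\widetilde A_2$&13, 14\\\hline
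\end{tabular}
\end{center}

In each case we obtain \eqref{goal} or a contradiction. Recall that the projections of $H$ to factors of $G$ are essential, and that $H$ projects nontrivially to each simple factor of $H'$.

{\it Rows 3 and III.} If $A=\SO_{2r}$, the complex embedding $\SO_{2r}\subset\SL_{2r}$ shows that $H^*$ has admissible type. If $A=G_2$, Corollary \ref{mono} shows that $G_2$ has nontrivial essential part in $\mathrm{PGL}_6$. Every coroot of $G_2$ has at least two positive weights on $\Bbbk^6$, so no root has index $1$. This contradicts Proposition \ref{indexone}.

{\it Row 4.} The changed component has the type of $\SO_{2r}$ or $G_2$ in $\SO_{2n+1}$.

{\it Rows 5, 6, 26 and 27.} The projection of $H$ to the simple factor of $G$ containing $F$ lies in $A\times\Sp_{2l}$, and in neither of the two factors. Here $l=2$ in row 6, and $l=1$ in rows 26 and 27. By Lemma \ref{products}, $A=G_2$ and $l=1$. In row 5 the changed component is row 28, so \eqref{goal} holds. In rows 26 and 27 we use a different $H^*$. Replace the component by the product of row 28 and $(\Sp_{2m},\Sp_{2m-2}\times\SL_2)$, where $\Sp_{2m}$, $m\geqslant1$, is the other factor of the ambient group. The resulting subgroup contains $H$ and has dimension $\dim H'-4$. So \eqref{goal} holds.

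{\it Rows 8, 11, 12 and 20.} Here $F$ lies in a subsystem subgroup of type $D_{r+1}$, and is the standard $B_r$ up to an automorphism of that subgroup. The complex embedding $\SO_{2j+1}\times\SO_{2r-2j+1}\subset\SO_{2r+2}$ has the same torus and Weyl group as $A$. So \eqref{goal} holds.

{\it Row 16.} The special isogeny of $F_4$ maps $B_1B_3$ to $A_1C_3$, which has complex type. Let $A=B_2B_2$, and take $\lambda\neq0$ with $d_{F_4}(\lambda)\leqslant2d_A(\lambda)\leqslant16$. Then $d_{F_4}(\lambda)=15$, so $\lambda$ is proportional to a root of $F_4$ and is regular in $A$. But the nonzero coordinates of a root of $F_4$ have equal absolute values, so it is not regular in $B_2B_2$. This is a contradiction.

{\it Row 18.} The changed component has the type of the complex symmetric pair $(E_6,C_4)$.

{\it Rows 13 and 14.} The roots of $\widetilde A_2$ have index $2$ in $\SO_7$ and index $3$ in $\SO_8$. This contradicts Proposition \ref{indexone}.

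{\it Step 3.} Suppose that $\rho_F(H)=\bar F$ for all $F$. As $H$ is not normal in $H'$, it does not contain the derived group of $H'$. So some simple factor of $H$ maps onto two groups $\bar F_1$ and $\bar F_2$. Write $\rho_1,\rho_2$ for the projections. The image $D$ of $H$ in $\bar F_1\times\bar F_2$ maps isogenously onto both factors.

We claim that $F_1$ lies in the essential part of $H'$, embedded in $G\times\bar F_1$ by $(\mathrm{id},\rho_1)$. Take a general $b\in\B$, put $R=(H'_b)^\circ$, and choose a Borel subgroup $B_2\subset\bar F_2$ containing $\rho_2(R)$. For $g\in F_2$, let $B_1(g)$ be the Borel subgroup of $\bar F_1$ that corresponds to $gB_2g^{-1}$ under $D$. Since $H_{gb}^\circ\subset gRg^{-1}$, we have
$$\rho_1(H_{gb}^\circ)\subset\rho_1(R)\cap B_1(g).$$
For general $g$ the left side is nontrivial, because $H$ is essential. So $\rho_1(R)$ has infinite intersection with a general Borel subgroup of $\bar F_1$. By Proposition \ref{esspart} this proves the claim.

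A torus of $\bar F_1$ has finite intersection with a general Borel subgroup, so $\rho_1(R)$ is not a torus. In row 28 the general connected stabilizer is a torus, by Proposition \ref{knop}. Hence the component containing $F_1$ has complex type, and this stays true after $\bar F_1$ is adjoined to the ambient group. Now $F_1$ projects nontrivially to two simple factors of that group, and onto one of them. In Losev's theorem this happens only in rows 25 and 27. Therefore the component of $(G,H')$ containing $F_1$ is either $(F_1,F_1)$, or $(\Sp_{2n},\Sp_{2n-2}\times F_1)$ with $F_1=\SL_2$. The same holds for $F_2$.

If $F_1$ and $F_2$ lie in the same component, it is $(\Sp_4,\SL_2\times\SL_2)$. Then $H$ projects to an essential subgroup of type $A_1$ in $\Sp_4$. This contradicts \eqref{ineq}, since $d_{\Sp_4}(\lambda)\geqslant3$ for $\lambda\neq0$.

So they lie in different components. Let $H^*$ be the connected preimage of $D$ in $H'$. It merges these two components into one. If both are trivial, the result is isogenous to row 25. Otherwise $D$ has rank one, and rescaling the space $\t$ of one component identifies the resulting type with that of row 26 or 27. Thus \eqref{goal} holds.
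\end{proof}

\section{Computation of the Cartan spaces}\label{computation}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (d) were proved in Sections \ref{basic} and \ref{types}. The pairs in (b) and (c) are essential, and the tables give their Cartan spaces, by the end of Section \ref{types} and Lemma \ref{new}. There are no other essential pairs, by Proposition \ref{complete}. It remains to prove \eqref{central}.

Put $\widetilde H=\widetilde Z\cdot\prod H_i$, so that $\a(G,\widetilde H)=\bigoplus\a(G_i,Z_iH_i)\subset\a(G,H)$. Let $L=Z_G(\widetilde Z)$, and let $P\supset B$ and $P^-$ be the opposite parabolic subgroups with Levi subgroup $L$. A multiple $\chi$ of any element of $\widetilde\z\cap\z^\perp$ is a character of $L$ that is trivial on $H$. The function $ulu^-\mapsto\chi(l)^{-1}$ on the open cell $R_u(P)LR_u(P^-)$ is right $H$-invariant and $B$-semiinvariant of weight $\chi$. So the right side of \eqref{central} lies in the left side.

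The sum is direct, since Table \ref{T2} shows that $\zeta_i\notin\a(G_i,Z_iH_i)$. Its dimension is therefore $\dim\a(G,\widetilde H)+\dim\widetilde H/H$. The ranks of $\widetilde H_b^\circ$ and $H_b^\circ$ differ by at most $\dim\widetilde H/H$, so $\dim\a(G,H)$ is no larger than this.
\end{proof}

With Proposition \ref{knop}, the theorem determines up to isogeny the connected general stabilizer of any reductive subgroup on the flag variety. In particular, we obtain the following.

\begin{Cor}
In any characteristic, a connected reductive subgroup $H\subset G$ has a finite stabilizer at some point of $G/B$ if and only if there is no nontrivial connected normal subgroup $N\subset H$ for which $(G,N)$ is listed.
\end{Cor}
\begin{proof}
Both conditions are equivalent to $H^{\ess}=1$.
\end{proof}

\section{Conventions and notation}\label{notation}

Stabilizers and intersections carry their reduced structure. An isogeny is a surjective homomorphism with finite kernel. The word ``general'' refers to a suitable dense open subset. We write $H^\circ$ for the identity component, $R_u(H)$ for the unipotent radical and $Z_G(\cdot)$ for a centralizer. The root system and the Weyl group of $H$ are $\Delta(H)$ and $W_H$, and $U_\alpha$ is a root subgroup of $G$.

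The fundamental weights $\pi_i$ are numbered as in \cite{VO} and \cite{L1}. The weight dual to $\pi_i$ is $\pi_i^*$, and a prime refers to the second factor of $G$. The $\eps_i$ are the standard coordinates for a classical root system.

The groups $\SL_k$ and $\Sp_{2k}$ are embedded in linear and symplectic groups by their natural modules plus trivial summands. In rows 9 and 10, $H$ is the derived group of the standard Levi subgroup obtained by deleting the last simple root. For even $k$, the group $\SO_k\subset\SO_n$ acts on a nondegenerate $k$-dimensional subspace. For odd $k$, it is the stabilizer of a nonsingular vector in $\SO_{k+1}\subset\SO_n$. The subgroup $\Spin_7\subset\SO_8$ is obtained from $\SO_7$ by triality, and $G_2\subset\SO_7\subset\SO_8$ is the image of the fixed group of triality.

In $E_6$, the subgroup $F_4$ is the fixed group of the standard graph automorphism, and $B_4$ lies in $D_5$. The other subgroups of exceptional groups in Tables \ref{T1} and \ref{T2} correspond to additively closed root subsystems. In rows 26 and 27, the factor $\SL_2$ is diagonal between the two factors of $G$. In row 28, $G_2\times\SL_2\subset\Sp_6\times\Sp_2$, where $G_2$ is mapped to $\Sp_6$ by the special isogeny of $\SO_7$. In Table \ref{T2}, $H_i$ is placed in the Levi subgroup $Z_{G_i}(\zeta_i)$.

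\begin{thebibliography}{BGS}
\bibitem[BB]{BB} A. Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[BT]{BT} A. Borel, J. Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. 12 (1971).
\bibitem[BGS]{BGS} T. Burness, R. Guralnick, J. Saxl, {\it On base sizes for algebraic groups}, arXiv:1310.1569.
\bibitem[CST]{CST} D. Craven, D. Stewart, A. Thomas, {\it A new maximal subgroup of $E_8$ in characteristic $3$}, Proc. Amer. Math. Soc. 150 (2022).
\bibitem[He]{He} W. Hesselink, {\it Uniform instability in reductive groups}, J. Reine Angew. Math. 303/304 (1978).
\bibitem[Ke]{Ke} G. Kempf, {\it Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Ki]{Ki} F. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Princeton, 1984.
\bibitem[Kn1]{Kn1} F. Knop, {\it \"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. 295 (1993).
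\bibitem[Kn2]{Kn2} F. Knop, {\it Spherical roots of spherical varieties}, Ann. Inst. Fourier 64 (2014).
\bibitem[KR1]{KR1} F. Knop, G. R\"ohrle, {\it Spherical subgroups in simple algebraic groups}, Compos. Math. 151 (2015); arXiv:1305.3183.
\bibitem[KR2]{KR2} F. Knop, G. R\"ohrle, {\it Spherical subgroups in reductive algebraic groups}, arXiv:2607.03864.
\bibitem[LS]{LS} M. Liebeck, G. Seitz, {\it The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. 169 (2004), no. 802.
\bibitem[L1]{L1} I. Losev, {\it Computation of the Cartan spaces of affine homogeneous spaces}, Sb. Math. 198 (2007); arXiv:math/0606101.
\bibitem[L2]{L2} I. Losev, {\it Computation of Weyl groups of $G$-varieties}, arXiv:math/0612559.
\bibitem[L3]{L3} I. Losev, {\it Computation of weight lattices of $G$-varieties}, arXiv:0709.0667.
\bibitem[Lu]{Lu} F. L\"ubeck, {\it Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001).
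\bibitem[Ne]{Ne} L. Ness, {\it A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).
\bibitem[Pa]{Pa} D. Panyushev, {\it Complexity and nilpotent orbits}, Manuscripta Math. 83 (1994).
\bibitem[Se]{Se} G. Seitz, {\it The maximal subgroups of classical algebraic groups}, Mem. Amer. Math. Soc. 67 (1987), no. 365.
\bibitem[ST]{ST} H. Sepp\"anen, V. Tsanov, {\it Unstable loci in flag varieties and variation of quotients}, arXiv:1607.04231.
\bibitem[VO]{VO} A. Onishchik, E. Vinberg, {\it Lie groups and algebraic groups}, Springer, 1990.
\end{thebibliography}
\end{document}
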